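\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}

\title[A short proof of mod 2 simple type]{A short proof of the mod 2 Seiberg--Witten simple type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K41. Secondary: 58J20}
\keywords{4-manifolds; Seiberg--Witten invariants; index of families}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kato, Nakamura and Yasui on mod 2 Seiberg--Witten simple type. We cut the moduli space down to a closed oriented surface, and deduce that the invariant is even from the fact that this surface has even Euler characteristic. Apart from the definition of the invariant, the only tool is the index theorem for families.
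\end{abstract}

\maketitle

\section{Introduction}

The Seiberg--Witten invariant~\cite{Wi94} of a closed, connected, oriented, smooth 4-manifold $X$ with $b_2^+>1$ assigns an integer $SW_X(\mathfrak{s})$ to each spin$^c$ structure $\mathfrak{s}$. This integer is an intersection number on a moduli space of dimension
\[
d_X(\mathfrak{s})=\tfrac14\bigl(c_1(\mathfrak{s})^2-2\chi(X)-3\sigma(X)\bigr),
\]
where $\chi$ is the Euler characteristic and $\sigma$ is the signature. The dimension can be arbitrarily large, but only dimension zero is expected to contribute (see \cite[Conjecture 1.6.2]{KM07}).

\begin{conjecture}[Simple type conjecture]
For every such $X$, if $d_X(\mathfrak{s})\neq 0$, then $SW_X(\mathfrak{s})=0$.
\end{conjecture}

Taubes~\cite{Tau96} verified this for symplectic 4-manifolds. One says that $X$ has \textit{mod 2 Seiberg--Witten simple type} if $SW_X(\mathfrak{s})$ is even for all $\mathfrak{s}$ with $d_X(\mathfrak{s})\neq0$. Kato, Nakamura and Yasui~\cite{KNY23} showed that this weaker property follows from purely topological assumptions. The purpose of this paper is to give a direct proof of their result, in the following form.

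\begin{theorem}\label{thm:main}
Suppose that a closed, connected, oriented, smooth 4-manifold $X$ satisfies $b_2^+>1$ and $b_2^+-b_1\equiv 3\pmod 4$. Suppose also that $H^1(X;\mathbb{Z})$ is generated by classes $\delta_1,\dots,\delta_k$ such that every $\delta_i\cup\delta_j$ is torsion or divisible by 2. Then $X$ has mod 2 Seiberg--Witten simple type.
\end{theorem}

This contains \cite[Theorem 1.2]{KNY23}, which assumes $b_2^+-b_1>1$ in place of $b_2^+>1$.

The proof in \cite{KNY23} applies the blow-up formula and then takes a connected sum with a $K3$ surface. A non-vanishing theorem of Ishida and Sasahira~\cite{IS15} for the Bauer--Furuta invariant of this sum leads to a contradiction with an adjunction inequality. Our proof stays inside a single moduli space of $X$. If its dimension is $2n>0$, then it contains a closed oriented surface on which the base point line bundle has degree $m=\pm SW_X(\mathfrak{s})$. We compute the degree of the Dirac index bundle on this surface in two ways. It is congruent to $(n-1)m$ modulo 2 because the Euler characteristic is even, and to $nm$ by the index theorem. Hence $m$ is even. No gluing theorem, finite-dimensional approximation, stable homotopy theory or cohomology operation is needed.

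\begin{remark}
(1) For $b_1=0$, the theorem also follows from the cohomotopy computations of Bauer and Furuta~\cite{BF04}, as noted in \cite{KNY23}. See \cite{KKNY} for extensions to other primes in that case, and \cite{Ba23} for spin structures with arbitrary $b_1$.

(2) Two earlier works are closest to our argument, and both use finite-dimensional approximation of the monopole map. Sasahira~\cite{Sa06} (see also \cite{IS15}) used the Dirac index bundle to give conditions for the moduli space to be spin, and the condition on $c_1(\mathfrak{s})\cup\delta_i\cup\delta_j$ in Theorem~\ref{thm:spinc} comes from this work. Baraglia and Konno~\cite{BK22} computed the Steenrod squares of families Seiberg--Witten invariants from a formula in equivariant cohomology. Their formula for $Sq^2$, applied over the Picard torus and combined with the index theorem, gives another route to Theorem~\ref{thm:main}. The parity argument below is an elementary counterpart of that formula.

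(3) The deformation of the linearized equations that we use is the usual one for orienting the moduli space, and the Chern character computation is familiar from the wall crossing formula of Li and Liu~\cite{LL95}. The reduction of Theorem~\ref{thm:main} to Theorem~\ref{thm:spinc} follows \cite{KNY23}.
\end{remark}

\section{Proofs}

\subsection{The moduli space and the index of a family}\label{sec:setup}
We recall the standard facts that we use. Let $X$ be a closed, connected, oriented, Riemannian 4-manifold with $b_2^+>1$, and let $\mathfrak{s}$ be a spin$^c$ structure with spinor bundles $S^\pm$. We omit the symbol $\cup$ from now on, and put
\[
K=c_1(\mathfrak{s}),\qquad
a=\langle e^{K/2}\hat{A}(X),[X]\rangle=\tfrac18\bigl(\langle K^2,[X]\rangle-\sigma(X)\bigr).
\]
The integer $a$ is the complex index of the Dirac operator, and
\begin{equation}\label{eq:dim}
d_X(\mathfrak{s})=2a-(1-b_1+b_2^+).
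\end{equation}

Let $\mathcal{Z}$ be the space of smooth solutions $(A,\phi)$ of the Seiberg--Witten equations with a generic perturbation. The gauge group $\mathcal{G}=C^\infty(X,S^1)$ acts on it by $g(A,\phi)=(A-g^{-1}dg,\,g\phi)$. The following facts are part of the construction of the invariant (see \cite{Mo96} or \cite[Chapter 2]{Ni00}).

\begin{itemize}
\item[(a)] The quotient $M=\mathcal{Z}/\mathcal{G}$ is a closed oriented manifold of dimension $d_X(\mathfrak{s})$, possibly empty, and $\mathcal{Z}\to M$ is a principal $\mathcal{G}$-bundle.

\item[(b)] Up to constant factors, the linearized equations and the gauge fixing condition at $(A,\phi)\in\mathcal{Z}$ form an operator
\[
P_{A,\phi}\colon i\Omega^1\oplus\Gamma(S^+)\to (i\Omega^0\oplus i\Omega^+)\oplus\Gamma(S^-)
\]
which is the sum of $(d^*,d^+)\oplus D_A$ and a real linear operator of order zero. Here $D_A$ is the Dirac operator. The operator $P_{A,\phi}$ is surjective, and its kernel is the tangent space of $M$ at $[A,\phi]$. All of this is equivariant under $\mathcal{G}$, which acts trivially on forms and by multiplication on spinors.

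\item[(c)] Let $\mathbb{L}\to M\times X$ be the line bundle $(\mathcal{Z}\times X\times\mathbb{C})/\mathcal{G}$, where $g(z,x,w)=(gz,x,g(x)w)$. Let $L\to M$ be its restriction to $M\times\{x_0\}$ for a point $x_0\in X$, and put $\mu=c_1(L)$. If $d_X(\mathfrak{s})=2n\geq0$, then $SW_X(\mathfrak{s})=\pm\langle\mu^n,[M]\rangle$. If $d_X(\mathfrak{s})$ is odd or negative, then $SW_X(\mathfrak{s})=0$.
\end{itemize}

By equivariance, the operators $P_{A,\phi}$ and $D_A$ descend to families $P$ and $D$ parametrized by $M$. The family $D$ acts on $S^+\otimes\mathbb{L}$ along the slices $\{p\}\times X$, so it is the Dirac operator of $\mathfrak{s}$ twisted by $\mathbb{L}$.

A family of real (resp.\ complex) elliptic operators parametrized by $M$ has an index in $KO(M)$ (resp.\ $K(M)$) \cite{AS71}. The index is additive, and it is unchanged by adding terms of lower order. It is the class of the kernel bundle if all the operators are surjective, and it is a difference of trivial bundles if the family is constant. For the family $D$, the Atiyah--Singer theorem \cite[Part IV, Theorem 5.1]{AS71} states that
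\begin{equation}\label{eq:AS}
\ch(\ind D)=\bigl(e^{c_1(\mathbb{L})}\,e^{K/2}\hat{A}(X)\bigr)/[X]\ \in H^*(M;\mathbb{Q}).
\end{equation}

\subsection{Mod 2 Seiberg--Witten simple type}
We begin with a statement about a single spin$^c$ structure (cf.\ \cite[Theorem 2.1]{KNY23}).

\begin{theorem}\label{thm:spinc}
Let $X$, $\mathfrak{s}$ and $K$ be as above, and let $\delta_1,\dots,\delta_k$ generate $H^1(X;\mathbb{Z})$. Assume the following conditions.
\begin{itemize}
\item $b_2^+-b_1\equiv3\pmod 4$.
\item $\langle K\delta_i\delta_j,[X]\rangle$ is divisible by 4 for all $i,j$.
\end{itemize}
If $d_X(\mathfrak{s})\neq0$, then $SW_X(\mathfrak{s})$ is even.
\end{theorem}

\begin{proof}
By \eqref{eq:dim} and the first condition, $d_X(\mathfrak{s})=2n$ with $n\equiv a\pmod 2$. We may assume $n\geq1$. Let $\Sigma\subset M$ be the zero set of a transverse section of $L^{\oplus(n-1)}$, so that $\Sigma=M$ if $n=1$. This is a closed oriented surface, possibly disconnected or empty. It is dual to $\mu^{n-1}$ and has normal bundle $L^{\oplus(n-1)}|_\Sigma$. Put
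\[
m=\langle\mu,[\Sigma]\rangle=\pm SW_X(\mathfrak{s}),\qquad
c=\langle c_1(\ind D),[\Sigma]\rangle .
\]

We first compute $c$ from the tangent bundle. By (b), we have $[TM]=\ind P$. Discarding the term of order zero turns $P$ into the direct sum of $D$ and the constant family $(d^*,d^+)$. Hence $TM|_\Sigma\cong T\Sigma\oplus L^{\oplus(n-1)}|_\Sigma$ is stably equivalent, as a real bundle, to $\ind D|_\Sigma$. The class $w_2$ is additive on oriented bundles, and it is the mod 2 reduction of $c_1$ on complex bundles. Evaluating $w_2$ on $[\Sigma]$ therefore gives
\begin{equation}\label{eq:first}
c\equiv\chi(\Sigma)+(n-1)m\equiv(n-1)m\pmod 2 .
\end{equation}

We next compute $c$ from the index theorem. Since $\mathbb{L}$ is trivial on each slice $\{p\}\times X$, the K\"unneth formula gives, on $\Sigma\times X$,
\[
c_1(\mathbb{L})=\mu+\theta,\qquad \theta=\sum_i t_i\delta_i
\]
for some classes $t_i\in H^1(\Sigma;\mathbb{Z})$. The part of $e^{\mu+\theta}$ of degree two along $\Sigma$ is
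\[
\mu+\tfrac12\theta^2=\mu-\sum_{i<j}t_it_j\,\delta_i\delta_j .
\]
Substituting this into \eqref{eq:AS}, we obtain
\begin{equation}\label{eq:second}
c=am-\frac12\sum_{i<j}\langle t_it_j,[\Sigma]\rangle\,\langle K\delta_i\delta_j,[X]\rangle .
\end{equation}
The second condition now gives $c\equiv am\equiv nm\pmod 2$. Comparing with \eqref{eq:first}, we conclude that $m$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to check the second condition of Theorem~\ref{thm:spinc} for every $\mathfrak{s}$. If $\delta_i\delta_j$ is torsion, then $\langle K\delta_i\delta_j,[X]\rangle=0$. Otherwise $\delta_i\delta_j=2\beta$ for some $\beta\in H^2(X;\mathbb{Z})$. The class $4\beta^2=-\delta_i^2\delta_j^2$ is torsion because $2\delta_i^2=0$, and so $\langle\beta^2,[X]\rangle=0$. Since $K$ is characteristic, $\langle K\beta,[X]\rangle$ is even. Thus $\langle K\delta_i\delta_j,[X]\rangle=2\langle K\beta,[X]\rangle$ is divisible by 4.
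\end{proof}

\begin{remark}
(1) Equations \eqref{eq:first} and \eqref{eq:second} hold whenever $d_X(\mathfrak{s})$ is positive and even, without the two conditions of Theorem~\ref{thm:spinc}. Together with \eqref{eq:dim}, they give
\[
\frac{b_2^+-b_1+3}{2}\,SW_X(\mathfrak{s})\equiv\frac12\sum_{i<j}\langle t_it_j,[\Sigma]\rangle\,\langle K\delta_i\delta_j,[X]\rangle\pmod 2 .
\]
The first condition makes the coefficient on the left odd, and the second makes the right side even.

(2) The proof also applies when $b_2^+=1$, in either chamber, and there neither condition can be dropped. Consider $\mathbb{CP}^2$ with $K$ five times a generator, and $T^2\times S^2$ with $K$ taking the value 2 on both factors. The moduli spaces have dimensions 4 and 2 respectively, and in each case the wall crossing formula~\cite{LL95} shows that the invariant is odd in one chamber. The former example violates only the first condition, and the latter only the second.
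\end{remark}

\end{document}
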